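# The Gaussian Interference Relay Channel with a Potent Relay: A Counterexample and a Short Proof of the Corrected Sum Capacity Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract**

We revisit the theorem of Tian and Yener that gives the sum capacity of the Gaussian interference relay channel with a potent relay in weak interference. The theorem is false as stated: on some channels that meet its conditions, power control and partial-time decoding of the interference exceed the claimed capacity. The error lies in the smart genie lemma, and its repair replaces one pair of vectors in the conditions by the linear MMSE filters. We give a short, self-contained proof of the corrected theorem. The converse builds each destination's signal from two scalar observations with independent noises, after which one maximum entropy bound suffices. It needs no correlated genie, worst case noise lemma or Markov chain test. Under the original conditions, the same argument shows that the claimed formula is always within one bit of the sum capacity, and is exact on an explicit subset.

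## I. Introduction

A relay placed between two interfering links hears both sources, and whatever it forwards reaches both destinations. The Gaussian interference relay channel (GIFRC) is the basic model of this situation. References [2], [3] study schemes in which the relay decodes and forwards messages or interference, but the capacity is known only in special cases. Tian and Yener [1] proposed bounding it by giving the relay unlimited power. Such a *potent* relay acts as a second antenna for each destination. Their main converse result, [1, Theorem 4], asserts that treating interference as noise (TIN) then achieves the sum capacity whenever two weak interference conditions hold.

First, we show that this statement cannot be proved at its printed strength, because it is false. Theorem 2 below gives a counterexample. We therefore prove the corrected statement, and determine what our bound gives under the printed conditions.

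The closest earlier work is on noisy interference. For scalar interference channels, the optimality of TIN was established in [4]–[6]. Vector channels were treated in [7], by Annapureddy and Veeravalli [8], and by Shang and Poor [9]. The last two references cover the single-input multiple-output (SIMO) channels that arise here, and we do not claim our sufficient condition as a new capacity regime. These proofs give each receiver a genie signal whose noise is correlated with the receiver noise. They show that the genie is *useful*, meaning that Gaussian inputs are optimal for the aided channel, and that it is *smart*, meaning that it does not increase the Gaussian rate. The genie parameters must then be chosen to meet both requirements. Recent work on finite alphabets [10] follows the same plan.

Our converse runs in the opposite direction. We write down an explicit channel with two independent scalar noises and synthesize the true outputs from it. The two genie lemmas and the joint covariance matrices then disappear. Beyond Fano's inequality, the proof uses the Cauchy–Schwarz inequality, data processing, and the Gaussian bound on entropy for a given variance. Its ingredients have precedents. The cancellation of entropies is that of El Gamal and Costa [11], as used in [12], [13]. Tuning parameters so that the cancellation is exact appears in [8]. Enhancing a channel without changing its Gaussian rate is an idea from the broadcast converse in [14].

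Section II gives the model, and Section III reduces it to a SIMO channel. Section IV proves the corrected theorem. Section V contains the counterexample and the results under the printed conditions. Section VI treats strong interference for completeness, and Section VII concludes. Statement and equation numbers in [1] refer to its February 2011 arXiv version.

## II. System Model

### A. The GIFRC with Potent Relay

After scaling the inputs so that the direct gains equal one, the received signals are

$$Y_1=X_1+h_{21}X_2+h_{R1}X_R+Z_1, \tag{1}$$

$$Y_2=h_{12}X_1+X_2+h_{R2}X_R+Z_2, \tag{2}$$

$$Y_R=h_{1R}X_1+h_{2R}X_2+Z_R. \tag{3}$$

All gains are positive, and the noises are independent $\mathcal N(0,1)$ variables, i.i.d. over time. Source $i$ sends an independent uniform message to destination $i$, using codewords of length $n$ and energy at most $nP_i$, where $P_i>0$. The relay input is a function of the past values of $Y_R$, with average power at most $P_R$.

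The capacity region with a potent relay is the closure of the union of the capacity regions over all finite $P_R$. We denote its largest sum rate by $C_\Sigma$.

### B. Notation

Throughout, $\{i,j\}=\{1,2\}$, logarithms are in base 2, and $C(x)=\frac12\log(1+x)$. Define

$$\mathbf a_1=\begin{bmatrix}1\\h_{1R}\end{bmatrix},\quad
\mathbf b_1=\begin{bmatrix}h_{21}\\h_{2R}\end{bmatrix},\quad
\mathbf a_2=\begin{bmatrix}1\\h_{2R}\end{bmatrix},\quad
\mathbf b_2=\begin{bmatrix}h_{12}\\h_{1R}\end{bmatrix}.$$

Let $\mathbf w_i=(\mathbf I+P_j\mathbf b_i\mathbf b_i^T)^{-1}\mathbf a_i$, which is the linear MMSE filter up to scale, and let $\gamma_i=\mathbf a_i^T\mathbf w_i$. Thus

$$\mathbf a_i=\mathbf w_i+P_j(\mathbf w_i^T\mathbf b_i)\,\mathbf b_i,\qquad
\gamma_i=\|\mathbf w_i\|^2+P_j(\mathbf w_i^T\mathbf b_i)^2. \tag{4}$$

In terms of the gains,

$$\gamma_1=\frac{1+h_{1R}^2+(h_{21}h_{1R}-h_{2R})^2P_2}{1+(h_{21}^2+h_{2R}^2)P_2},\qquad
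\gamma_2=\frac{1+h_{2R}^2+(h_{12}h_{2R}-h_{1R})^2P_1}{1+(h_{12}^2+h_{1R}^2)P_1}. \tag{5}$$

The sum capacity claimed in [1, Theorem 4] is

$$R_{\rm TIN}=C(\gamma_1P_1)+C(\gamma_2P_2). \tag{6}$$

Here we have corrected a misprint: [1, (32)] has $h_{12}h_{2R}-h_{2R}$ in place of $h_{12}h_{2R}-h_{1R}$.

## III. The Potent Relay as a Second Receive Antenna

Consider the SIMO interference channel with outputs

$$\mathbf V_i=\begin{bmatrix}Y_i-h_{Ri}X_R\\Y_R\end{bmatrix}=\mathbf a_iX_i+\mathbf b_iX_j+\mathbf Z_i,\qquad \mathbf Z_i\sim\mathcal N(\mathbf 0,\mathbf I). \tag{7}$$

Since $X_R^n$ is a function of $Y_R^n$, the sequence $Y_i^n$ is a function of $\mathbf V_i^n$. For any $P_R$ and any sequence of codes with vanishing error probability, Fano's inequality therefore gives

$$nR_i\le I(X_i^n;\mathbf V_i^n)+o(n). \tag{8}$$

In the other direction, the relay can describe $Y_R$ to both destinations in a negligible fraction of the time, as observed in [1]. We use the following form of this fact.

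*Lemma 1:* Let $X_1\sim\mathcal N(0,P_1)$ and $X_2\sim\mathcal N(0,P_2)$ be independent. A pair $(R_1,R_2)$ lies in the capacity region with a potent relay if, for each $i$, one of the following holds:

(a) $R_i\le I(X_i;\mathbf V_i)=C(\gamma_iP_i)$;

(b) $R_i\le I(X_i;\mathbf V_i|X_j)$, $R_j\le I(X_j;\mathbf V_i|X_i)$, and $R_1+R_2\le I(X_1,X_2;\mathbf V_i)$.

*Proof:* See the Appendix. ∎

## IV. Sum Capacity in Weak Interference

For $t>0$, let

$$\phi_i(t)=\|\mathbf w_i\|^2-\frac{(\mathbf w_i^T\mathbf b_i)^2}{t}.$$

The corrected sum capacity theorem is the case $\delta_1=\delta_2=0$ of the next result. The slack parameters add nothing to the proof, and are needed in Section V.

*Theorem 1:* Let $\delta_1,\delta_2\ge0$, and suppose that some $t_1,t_2$ satisfy

$$\|\mathbf b_j\|^2\le t_i\le\phi_i(t_j)+\delta_i,\qquad i=1,2. \tag{9}$$

Then

$$R_{\rm TIN}\le C_\Sigma\le C\big((\gamma_1+\delta_1)P_1\big)+C\big((\gamma_2+\delta_2)P_2\big). \tag{10}$$

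In particular, $C_\Sigma=R_{\rm TIN}$ if (9) holds with $\delta_1=\delta_2=0$.

*Proof:* **Converse:** The solutions of (9) form a compact set. Choose one that maximizes $t_1+t_2$. Then

$$t_i=\phi_i(t_j)+\delta_i,\qquad i=1,2, \tag{11}$$

since otherwise $t_i$ could be increased, $\phi_j$ being nondecreasing.

Put $v_i=P_i+1/t_i$ and $k_i=v_j\,\mathbf w_i^T\mathbf b_i$. With $N_i\sim\mathcal N(0,1/t_i)$ independent of each other and of the inputs, and i.i.d. over time, define

$$S_i=X_i+N_i,\qquad T_i=k_iX_i+S_j. \tag{12}$$

We first synthesize $\mathbf V_i$ from $(S_i,T_i)$. The matrix $\mathbf B=\mathbf I-\mathbf b_i\mathbf b_i^T/t_j$ is positive semidefinite by (9). Let $\mathbf g=\mathbf B\mathbf w_i$. By (4), $\mathbf g+k_i\mathbf b_i=\mathbf a_i$, so

$$\mathbf gS_i+\mathbf b_iT_i=\mathbf a_iX_i+\mathbf b_iX_j+(\mathbf gN_i+\mathbf b_iN_j). \tag{13}$$

Since $\mathbf w_i^T\mathbf B\mathbf w_i=\phi_i(t_j)\le t_i$, the Cauchy–Schwarz inequality gives $(\mathbf x^T\mathbf g)^2\le t_i\,\mathbf x^T\mathbf B\mathbf x$ for every $\mathbf x$. The noise in (13) therefore has covariance

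$$\frac{\mathbf g\mathbf g^T}{t_i}+\frac{\mathbf b_i\mathbf b_i^T}{t_j}\preceq\mathbf B+\frac{\mathbf b_i\mathbf b_i^T}{t_j}=\mathbf I.$$

Adding independent Gaussian noise to (13) thus reproduces the channel (7). By data processing,

$$I(X_i^n;\mathbf V_i^n)\le I(X_i^n;S_i^n,T_i^n)=h(S_i^n)+h(T_i^n|S_i^n)-h(N_i^n)-h(S_j^n). \tag{14}$$

The equality holds because $X_i^n$, $N_i^n$ and $S_j^n$ are independent. All these entropies are finite.

Next we bound $h(T_i^n|S_i^n)$. By (4) and (11),

$$k_i^2=v_j\big(\gamma_i-\phi_i(t_j)\big)=v_j(\gamma_i+\delta_i-t_i).$$

With $\lambda=P_i/v_i$, the variance of $T_i-k_i\lambda S_i=k_i\big((1-\lambda)X_i-\lambda N_i\big)+S_j$, averaged over time, is at most

$$\frac{k_i^2P_i}{1+t_iP_i}+v_j=\frac{v_j}{v_i}\cdot\frac{1+(\gamma_i+\delta_i)P_i}{t_i}. \tag{15}$$

Now $h(T_i^n|S_i^n)\le h(T_i^n-k_i\lambda S_i^n)$, and the right side is at most $\frac n2\log(2\pi e\sigma^2)$, where $\sigma^2$ is the value in (15). Since $h(N_i^n)=\frac n2\log(2\pi e/t_i)$, inequality (14) becomes

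$$I(X_i^n;\mathbf V_i^n)\le nC\big((\gamma_i+\delta_i)P_i\big)+h(S_i^n)-h(S_j^n)+\frac n2\log\frac{v_j}{v_i}. \tag{16}$$

The last three terms change sign when $i$ and $j$ are exchanged. Summing over $i$ and applying (8) gives the upper bound in (10).

**Achievability:** Apply Lemma 1(a) at both destinations. ∎

*Remark 1:* The converse does not use the dimension of the vectors in (7) or the signs of their entries. It applies verbatim to every real two-user Gaussian SIMO interference channel with nonzero cross links, including the scalar channel.

*Remark 2:* Taking $t_i=\|\mathbf b_j\|^2$ in (9) shows that $C_\Sigma=R_{\rm TIN}$ at *all* source powers whenever

$$\min\{|h_{21}h_{1R}-h_{2R}|,\ |h_{12}h_{2R}-h_{1R}|\}\ge\|\mathbf b_1\|\,\|\mathbf b_2\|.$$

Indeed, $\|\mathbf b_i\|^2\phi_i(\|\mathbf b_i\|^2)=\det[\mathbf w_i\ \mathbf b_i]^2=\det[\mathbf a_i\ \mathbf b_i]^2$ by (4). An example is $h_{12}=h_{21}=1/4$, $h_{1R}=h_{2R}=1/2$.

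## V. The Weak Interference Conditions of Tian and Yener

Theorem 4 of [1] claims that $C_\Sigma=R_{\rm TIN}$ whenever some $\rho_1,\dots,\rho_4\in[0,1]$ satisfy

$$\frac{\rho_1^2}{(1+h_{21}^2P_2)^2}+\frac{h_{1R}^2\rho_3^2}{(1+h_{2R}^2P_2)^2}\ge\frac{h_{12}^2}{1-\rho_2^2}+\frac{h_{1R}^2}{1-\rho_4^2}, \tag{17}$$

$$\frac{\rho_2^2}{(1+h_{12}^2P_1)^2}+\frac{h_{2R}^2\rho_4^2}{(1+h_{1R}^2P_1)^2}\ge\frac{h_{21}^2}{1-\rho_1^2}+\frac{h_{2R}^2}{1-\rho_3^2}. \tag{18}$$

The right sides are finite only if every $\rho_m<1$.

### A. A Counterexample

*Theorem 2:* Let

$$h_{12}=\tfrac13,\quad h_{1R}=1,\quad h_{21}=h_{2R}=L^{-2},\quad P_1=L,\quad P_2=L^4/3.$$

For all sufficiently large $L$, conditions (17) and (18) hold, and yet $C_\Sigma>R_{\rm TIN}+10^{-3}$.

*Proof:* Take $\rho_1^2=\rho_3^2=0.99$, $\rho_2^2=0.01$ and $\rho_4=0$. The left side of (17) is $1.98\cdot\frac9{16}=1.11375$, and its right side is $1+1/8.91<1.1123$. Condition (18) reads $0.01/(1+L/9)^2\ge200L^{-4}$, which holds for large $L$.

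Write $\varepsilon=L^{-2}$, and suppose that source 1 uses power $L$ and source 2 uses power $qL^4$, for a fixed $q>0$. By (5), $\gamma_1=2/(1+2q)$, and $\gamma_2\to9/10$ as $L\to\infty$. Hence TIN achieves the sum rate

$$\tfrac12\log\big(L^5\psi(q)\big)+o(1),\qquad \psi(q)=\frac{9q}{5(1+2q)}. \tag{19}$$

We have $\psi(1/3)=9/25$, which determines $R_{\rm TIN}$, and $\psi(5/16)=9/26$.

At $q=1/2$, let destination 2 decode both messages, with

$$R_1=C\!\left(\frac{(1-\varepsilon/3)^2L}{1+\varepsilon^2}\right),\qquad R_2=C(L^4/2).$$

Since $\gamma_1=1$ and $R_1\le C(L)$, Lemma 1(a) holds at destination 1. At destination 2,

$$[-\varepsilon\ \ 1]\,\mathbf V_2=(1-\varepsilon/3)X_1+Z_R-\varepsilon Z_2,$$

so $R_1\le I(X_1;\mathbf V_2)$. Also $R_2\le I(X_2;\mathbf V_2|X_1)$. These two inequalities imply those of Lemma 1(b). The resulting sum rate is $\frac12\log(L^5/2)+o(1)$.

Now use TIN with $q=5/16$ for $8/9$ of the block, and the second scheme for the remaining $1/9$. The power constraints are met, because $\frac89\cdot\frac5{16}+\frac19\cdot\frac12=\frac13$. The sum rate exceeds $R_{\rm TIN}$ by

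$$\frac1{18}\log\frac{(9/26)^8\,(1/2)}{(9/25)^9}+o(1)=\frac1{18}\log\frac{25/18}{1.04^8}+o(1).$$

Since $1.04^8<1.37$, the limit is larger than $10^{-3}$. ∎

On this channel the misprinted expression in [1, (32)] is smaller than $R_{\rm TIN}$, so the claim fails under either reading. By the definition of $C_\Sigma$, it also fails as an upper bound for large finite $P_R$.

*Remark 3:* The faulty step in [1] is the passage from (79) to (80) in the proof of its Lemma 2. There, in two entropies that carry a minus sign, the conditioning on the other antenna is dropped. This can only decrease the expression, so it need not preserve an upper bound. The conditioning matters because both antennas observe the same interferer $X_2$.

### B. The Corrected Conditions and the Original Conditions

Let $\mathbf D_1=\mathrm{diag}(\rho_1^2,\rho_3^2)$ and $\mathbf D_2=\mathrm{diag}(\rho_2^2,\rho_4^2)$. Let $\boldsymbol\Delta_i$ be the diagonal part of $P_j\mathbf b_i\mathbf b_i^T$, and put $\mathbf u_i=(\mathbf I+\boldsymbol\Delta_i)^{-1}\mathbf a_i$. Then (17) and (18) say that

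$$\mathbf u_i^T\mathbf D_i\mathbf u_i\ge\mathbf b_j^T(\mathbf I-\mathbf D_j)^{-1}\mathbf b_j,\qquad i=1,2. \tag{20}$$

The vector $\mathbf u_i$ is what $\mathbf w_i$ would be if the interference were uncorrelated across the two antennas. The exact smart genie condition [8] involves $\mathbf w_i$ instead. Part (i) below is therefore the repaired form of [1, Theorem 4].

*Proposition 1:*

(i) Suppose that (20) holds with $\mathbf w_i$ in place of $\mathbf u_i$, for some symmetric matrices $\mathbf 0\preceq\mathbf D_i\prec\mathbf I$, diagonal or not. Then $C_\Sigma=R_{\rm TIN}$.

(ii) Suppose that (17) and (18) hold as printed. Then (10) holds with $\delta_i=(\|\mathbf u_i\|^2-\|\mathbf w_i\|^2)^+$. In particular, $C_\Sigma=R_{\rm TIN}$ if $\|\mathbf u_i\|\le\|\mathbf w_i\|$ for both $i$, and in every case

$$R_{\rm TIN}\le C_\Sigma\le R_{\rm TIN}+1.$$

*Proof:* Let $t_i$ be the right side of (20), so that $t_i\ge\|\mathbf b_j\|^2$. By the Cauchy–Schwarz inequality, $(\mathbf x^T\mathbf b_i)^2\le t_j\,\mathbf x^T(\mathbf I-\mathbf D_i)\mathbf x$ for every $\mathbf x$. Equivalently,

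$$\mathbf x^T\mathbf D_i\mathbf x\le\|\mathbf x\|^2-\frac{(\mathbf x^T\mathbf b_i)^2}{t_j}. \tag{21}$$

For (i), take $\mathbf x=\mathbf w_i$. This gives (9) with $\delta_i=0$.

For (ii), the gains are positive, so

$$\mathbf u_i^T\mathbf b_i\ge\frac{\mathbf a_i^T\mathbf b_i}{1+P_j\|\mathbf b_i\|^2}=\mathbf w_i^T\mathbf b_i\ge0.$$

Taking $\mathbf x=\mathbf u_i$ in (21) now gives (9) with the stated $\delta_i$. Finally, in dimension two,

$$\mathbf I+P_j\mathbf b_i\mathbf b_i^T\preceq\mathbf I+2\boldsymbol\Delta_i\preceq(\mathbf I+\boldsymbol\Delta_i)^2.$$

Inverting shows that $\|\mathbf u_i\|^2\le\gamma_i$. Hence $\delta_i\le\gamma_i$, and $C(2x)\le C(x)+\frac12$ completes the proof. ∎

*Remark 4:* Part (i) also contains the SIMO cases of [8, Theorem 1] and [9, Theorem 2]. Those results require matrices with $\mathbf 0\prec\boldsymbol\Sigma_i\preceq\mathbf I-\mathbf A_j\boldsymbol\Sigma_j^{-1}\mathbf A_j^T$ and $\mathbf A_i^T\mathbf w_i=\mathbf b_j$. With $\mathbf D_i=\mathbf A_i\boldsymbol\Sigma_i^{-1}\mathbf A_i^T$, we get

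$$\mathbf w_i^T\mathbf D_i\mathbf w_i=\mathbf b_j^T\boldsymbol\Sigma_i^{-1}\mathbf b_j\ge\mathbf b_j^T(\mathbf I-\mathbf D_j)^{-1}\mathbf b_j.$$

## VI. Capacity Region in Strong Interference

The companion result [1, Theorem 5] is unaffected by the error. It follows from Section III by the classical argument of Sato [15], which was extended to SIMO channels in [16].

*Proposition 2:* If $h_{12}\ge1$ and $h_{21}\ge1$, the capacity region with a potent relay consists of the nonnegative pairs that satisfy, for $i=1,2$,

$$R_i\le C(\|\mathbf a_i\|^2P_i),\qquad R_1+R_2\le\tfrac12\log\det\big(\mathbf I+P_i\mathbf a_i\mathbf a_i^T+P_j\mathbf b_i\mathbf b_i^T\big).$$

*Proof:* Given $X_i$, the outputs $\mathbf V_j$ and $\mathbf V_i$ are equivalent to scalar Gaussian channels from $X_j$, with gains $\|\mathbf a_j\|\le\|\mathbf b_i\|$ respectively. Hence

$$I(X_j^n;\mathbf V_j^n)\le I(X_j^n;\mathbf V_j^n|X_i^n)\le I(X_j^n;\mathbf V_i^n|X_i^n).$$

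The middle term is at most $nC(\|\mathbf a_j\|^2P_j)$, which gives the individual bounds by (8). Adding $I(X_i^n;\mathbf V_i^n)$ to the outer terms gives $n(R_1+R_2)\le I(X_1^n,X_2^n;\mathbf V_i^n)+o(n)$. The Gaussian entropy bound then gives the sum rate bounds. Achievability is Lemma 1(b) at both destinations, again because $\|\mathbf a_j\|\le\|\mathbf b_i\|$. ∎

## VII. Conclusion

We have shown that the weak interference theorem of [1] is false under its printed conditions, and true once the vectors $\mathbf u_i$ in those conditions are replaced by the filters $\mathbf w_i$. The corrected converse consists of the synthesis (13) and the variance bound (15). It holds for every relay power, so it restores an upper bound for the ordinary GIFRC. Under the printed conditions, the formula is within one bit of the sum capacity, and it is exact wherever (9) holds with zero slack. We have not determined the full subset of (17)–(18) on which it is exact, even for symmetric channels.

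## Appendix: Proof of Lemma 1

*Proof:* The region is closed, so we may assume that the inequalities are strict. Let $Q_1,Q_2,\dots$ be successively finer finite quantizers of $\mathbb R$ whose cells together generate the Borel sets. Replace the coordinate $Y_R$ of $\mathbf V_i$ by $Q_m(Y_R)$. As $m\to\infty$, each mutual information in the lemma converges to its unquantized value, by the continuity of mutual information under refining quantization [17]. Fix $m$ so that the inequalities remain strict, and let $M$ be the number of cells of $Q_m$. Fix also $\eta>0$.

For $n$ channel uses, the relay is silent and the sources use independent Gaussian random codebooks. For the next $\lceil\eta n\rceil$ uses, the sources are silent and the relay sends its $n$ quantized observations to both destinations. The required rate is at most $(\log M)/\eta$, independently of $n$. For a sufficiently large finite $P_R$, this is below the capacity of both relay links, so both destinations recover the sequence with vanishing maximal error probability.

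Destination $i$ now has $n$ outputs of the memoryless channel $(X_1,X_2)\to(Y_i,Q_m(Y_R))$. It uses single-user decoding in case (a) and multiple access decoding in case (b). By the standard random coding arguments with power constraints [18], both error probabilities vanish on average over the codebooks, and hence for some choice of codebooks. This achieves $(R_1,R_2)/(1+\eta)$. Letting $\eta\to0$ completes the proof. ∎
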